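# A short proof of the Ricci iteration theorem on the three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buttsworth, Pulemotov, Rubinstein and Ziller proved that the Ricci iteration of left-invariant metrics on SU(2) converges to a round metric, and they classified the ancient iterations. We deduce both results from one inequality: passing from a metric to its positive Ricci tensor at least triples two normalized eigenvalue gaps. This also gives the optimal rate of convergence. We then give short proofs of their two theorems on $S^{4n+3}$, and show that their refined sufficient condition for prescribing Ricci curvature is also necessary.

## 1. Results and earlier proofs

The Ricci iteration was introduced by Rubinstein [R], and its ancient version by Pulemotov and Rubinstein [PR].

- A *Ricci iteration starting from* $cg_0$ is a sequence of metrics with $\operatorname{Ric}g_1=cg_0$ and $\operatorname{Ric}g_{\ell+1}=g_\ell$ for $\ell\ge1$.
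- A metric $g_1$ *admits an ancient Ricci iteration* if the tensors $g_{\ell-1}=\operatorname{Ric}g_\ell$, for $\ell=1,0,-1,\dots$, are all positive definite.

As in [BPRZ], all metrics are invariant under the transitive group in question, and uniqueness is meant within that class.

We identify left-invariant symmetric 2-tensors on SU(2) with symmetric $3\times3$ matrices, so that $I$ is the round metric of curvature 1. A *Berger metric* $g^\lambda$ has eigenvalues $\lambda^2,1,1$. For a metric $g$ with eigenvalues $x_1\le x_2\le x_3$, define the scale-invariant gaps
$$
\delta_1(g)=\frac{x_3-x_1}{x_1},\qquad \delta_2(g)=\frac{x_3-x_2}{x_1}.
$$

The main theorem is [BPRZ, Theorem A], here with a convergence rate added.

**Theorem A.**

(a) *For every left-invariant metric $g_0$ on* SU(2) *there is a Ricci iteration starting from $cg_0$ for some $c>0$. Both $c$ and the iteration are unique. The iteration converges to the round metric $2I$, and $\delta_1(g_\ell)\le3^{-\ell}\delta_1(g_0)$.*

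(b) *A left-invariant metric admits an ancient Ricci iteration if and only if it is, up to scale, a Berger metric $g^\lambda$ with $0<\lambda\le1$. If $\lambda<1$, then as $\ell\to-\infty$ the Hopf fibres shrink to points and $(\mathrm{SU}(2),g_\ell)$ converges to the unit round $S^2$ in the Gromov–Hausdorff topology.*

Now let $n\ge1$, and let $\hat g$ be the metric of curvature 1 on $S^{4n+3}$. Every $\mathrm{Sp}(n+1)$-invariant metric has the following form $g_{a,b}$, where $a\in(0,\infty)^3$ and $b>0$ [Z]. The vertical and horizontal spaces of the Hopf fibration $S^{4n+3}\to\mathbb{HP}^n$ are orthogonal. The metric is $\operatorname{diag}(a_1,a_2,a_3)$ in a suitable $\hat g$-orthonormal vertical basis, and it is $b\hat g$ horizontally.

**Theorem B.** *Let $T=g_{a,b}$ and $z_i=(2n+4)a_i/b$. There is an $\mathrm{Sp}(n+1)$-invariant metric $g$ with $\operatorname{Ric}g=cT$ for some $c>0$ if and only if*
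$$
z_1+z_2+z_3+\sqrt{z_1z_2z_3}>4. \tag{$*$}
$$
*In particular, such a metric exists if $b/a_i<2n+4$ for all $i$.*

**Theorem C.** *For every $\mathrm{Sp}(n+1)$-invariant metric $g_0$ sufficiently close to $\hat g$, there is a Ricci iteration that starts from a multiple of $g_0$ and converges to a round metric.*

The last sentence of Theorem B is [BPRZ, Theorem B], and Theorem C is [BPRZ, Theorem C].

### Earlier proofs

The only proof of Theorem A that I know is the original one. It quotes Hamilton's theorem [H, Theorem 6.1] for existence and uniqueness. It then shows that the eigenvalue ratios are monotone and identifies their limits from the recursion. This limit analysis is carried out for part (a) and for three cases in part (b): Berger metrics with long fibres, Berger metrics with short fibres, and metrics with three distinct eigenvalues.

Existence on $S^{4n+3}$ is proved in [BPRZ] using the Brouwer degree, after a compactness lemma that excludes degenerations along a homotopy of equations. As noted in [BP], it can also be derived from Pulemotov's general theorem on maxima of the scalar curvature [P2], later extended by Pulemotov and Ziller [PZ]. That route requires estimates at infinity in the space of metrics, and an analysis of the supremum on the fibre.

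Theorem C is proved in [BPRZ] by the inverse function theorem. Buttsworth and Hallgren [BH] extended this approach beyond homogeneous metrics.

### What is new

1. The inequality $\delta_j(\operatorname{Ric}g)\ge3\delta_j(g)$ replaces the limit analysis and the case distinction in Theorem A. Taking $j=1$ gives convergence with the optimal rate, and taking $j=2$ gives the classification. The formula behind this inequality also gives Hamilton's theorem, so we prove that theorem as well.

2. For Theorem B we keep Pulemotov's variational idea. One sum-of-squares identity supplies both the test metric and the compactness, so neither degree theory nor a general existence theorem is needed.

3. We show that $(*)$ is equivalent to the refined sufficient condition of [BPRZ, Theorem 5.4], and that it is necessary. Necessity was suggested in [BPRZ], and I know of no earlier proof.

Theorem C already had a short proof. We include one based on Theorem B for completeness.

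The only substantive inputs are the description of the invariant metrics and the standard curvature formulas (1) and (4). Section 2 contains the entire proof of Theorem A.

## 2. Proof of Theorem A

In formulas involving $i,j,k$, these indices are $1,2,3$ in some order. If $g=\operatorname{diag}(x_1,x_2,x_3)$ in an $I$-orthonormal basis, then Milnor's formula [M, §4] gives $\operatorname{Ric}g=\operatorname{diag}(r_1,r_2,r_3)$ in the same basis, where
$$
r_i=r_i(x)=2\,\frac{x_i^2-(x_j-x_k)^2}{x_jx_k}. \tag{1}
$$
Thus $\operatorname{Ric}g>0$ if and only if $x_1,x_2,x_3$ are the sides of a nondegenerate triangle. Equivalently, each $x_i$ is less than the semiperimeter $s=\frac12\operatorname{tr}g$. In this case the factorization $x_i^2-(x_j-x_k)^2=4(s-x_j)(s-x_k)$ turns (1) into
$$
r_i=K\,\frac{x_i}{s-x_i},\qquad K=\frac{8(s-x_1)(s-x_2)(s-x_3)}{x_1x_2x_3}>0. \tag{2}
$$

**Lemma 1 (tripling).** *If $\operatorname{Ric}g>0$, then $\delta_j(\operatorname{Ric}g)\ge3\,\delta_j(g)$ for $j=1,2$.*

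*Proof.* Let $x_1\le x_2\le x_3$. By (2), we have $r_1\le r_2\le r_3$ and
$$
\frac{r_3-r_j}{r_1}=\frac{s}{s-x_3}\cdot\frac{s-x_1}{s-x_j}\cdot\frac{x_3-x_j}{x_1}. \tag{3}
$$
The first factor is at least 3, since $x_3\ge2s/3$. The second is at least 1. ∎

The next proof is Hamilton's reduction to one scalar equation (see also [B, §4]), written in matrix form.

**Lemma 2 (Hamilton).** *For every left-invariant metric $T$ there is a left-invariant metric $g$, unique up to scale, such that $\operatorname{Ric}g$ is a positive multiple of $T$.*

*Proof.* Since $\operatorname{Ric}$ is scale invariant, we may normalize $\operatorname{tr}g=2$, so that $s=1$. By (2), the requirement is that $0<g<I$ and $g(I-g)^{-1}=T/p$ for some $p>0$. This is equivalent to $g=T(pI+T)^{-1}$. The trace of this matrix decreases strictly from 3 to 0 as $p$ runs from $0$ to $\infty$, so it equals 2 exactly once. ∎

**Proof of (a).** Lemma 2 gives metrics $h_0=g_0,h_1,h_2,\dots$, unique up to scale, such that $\operatorname{Ric}h_{\ell+1}$ is a positive multiple of $h_\ell$. In any Ricci iteration starting from a multiple of $g_0$, each $g_\ell$ must be a multiple of $h_\ell$. This forces $cg_0=\operatorname{Ric}h_1$ and $g_\ell=\operatorname{Ric}h_{\ell+1}$ for $\ell\ge1$. Conversely, these formulas define a Ricci iteration.

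Lemma 1 gives $\delta_1(g_\ell)\le3^{-\ell}\delta_1(g_0)$, so all eigenvalue ratios of $g_\ell$ tend to 1. By (1), $g_\ell=\operatorname{Ric}g_{\ell+1}\to2I$. The convergence is smooth because the tensors are left-invariant. ∎

**Proof of (b).** Suppose that $g_1$ admits an ancient iteration. Every $g_\ell$ has positive Ricci curvature, so $\delta_2(g_\ell)<1$ by the triangle inequality. Lemma 1 gives
$$
3^N\delta_2(g_1)\le\delta_2(g_{1-N})<1\qquad\text{for all }N\ge0.
$$
Hence $\delta_2(g_1)=0$. The eigenvalues of $g_1$ therefore satisfy $x_1\le x_2=x_3$, which means that $g_1$ is a multiple of some $g^\lambda$ with $\lambda\le1$.

Conversely, (1) gives
$$
\operatorname{Ric}\operatorname{diag}(\rho,1,1)=\operatorname{diag}(2\rho^2,\,4-2\rho,\,4-2\rho).
$$
For $0<\rho\le1$ this is a positive multiple of $\operatorname{diag}(\rho',1,1)$, where $0<\rho'=\rho^2/(2-\rho)\le\rho^2$. So the ancient iteration starting at $\rho=\lambda^2\le1$ exists. If $\lambda<1$, the successive values of $\rho$ decrease to 0, and $g_\ell\to\operatorname{diag}(0,4,4)$.

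For the metric $\operatorname{diag}(u,v,v)$, the Hopf map is a Riemannian submersion onto the round 2-sphere of radius $\sqrt v/2$, with fibres of length $2\pi\sqrt u$. Lifting geodesics horizontally shows that it changes distances by at most $\pi\sqrt u$. Since $u\to0$ and $v\to4$, the Gromov–Hausdorff limit is the unit sphere. ∎

*Remark.* The rate in (a) is optimal. If $g_0$ is not round, (3) shows that $\delta_1(g_\ell)/\delta_1(g_{\ell+1})\to3$.

## 3. Proof of Theorem B

Put $m=4n+8$ and $\sigma=x_1+x_2+x_3$. After scaling we may take $T=g_{a,1}$ and $g=g_{x,1}$.

The Ricci tensor of $g_{x,1}$ is diagonal in the same basis as $g_{x,1}$. Its vertical entries are $4nx_i^2+r_i(x)$, and its horizontal part is $(m-2\sigma)\hat g$; see [Z], or [BPRZ, §5] for this normalization. In particular, a basis that diagonalizes a solution $g$ also diagonalizes $T$. So $\operatorname{Ric}g=cT$ is solvable if and only if the system
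$$
ca_i=4nx_i^2+r_i(x)\quad(i=1,2,3),\qquad c=m-2\sigma \tag{4}
$$
has a solution with $x\in(0,\infty)^3$ and $c>0$.

By Lemma 2 and its proof, there are $c_0>0$ and a triangle with sides $w=(w_1,w_2,w_3)$ such that $r(w)=c_0a$. The condition of [BPRZ, Theorem 5.4] is $c_0<m$.

### Existence when $c_0<m$

For $x\in(0,\infty)^3$, set
$$
L(x)=\sum_i\frac{a_i}{x_i},\qquad F(x)=\sum_i\frac{r_i(x)}{x_i}=\sum_i\frac4{x_i}-2\,\frac{x_1^2+x_2^2+x_3^2}{x_1x_2x_3}.
$$
Differentiation gives $-x_i^2\partial_iL=a_i$ and $-x_i^2\partial_iF=r_i(x)$.

Let $v_1,v_2,v_3$ be the unit vectors along the sides of the triangle $w$, traversed cyclically. By (1) and the law of cosines, $c_0a_i=r_i(w)=4+4\langle v_j,v_k\rangle$. Therefore
$$
c_0L(x)-F(x)=\frac{2\,|x_1v_1+x_2v_2+x_3v_3|^2}{x_1x_2x_3}\ge0, \tag{5}
$$
with equality when $x$ is a multiple of $w$. (This is the classical vector proof of Wolstenholme's inequality for the angles of a triangle.)

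Following [P1, P2], we maximize the quotient of the scalar curvature by $\operatorname{tr}_gT$, namely
$$
J(x)=\frac{F+4n(m-\sigma)}{L+4n}.
$$
By (5),
$$
J(x)-c_0\le\frac{4n(m-c_0-\sigma)}{L+4n}, \tag{6}
$$
with equality on multiples of $w$. Since $c_0<m$, a small multiple of $w$ has $J=c_0+\eta$ with $\eta>0$.

On the set $\{J\ge c_0+\eta\}$, inequality (6) gives $\sigma\le m$ and $L\le4nm/\eta$. These bound each $x_i$ from above and away from 0, so the set is compact. Hence $J$ attains a maximum $c>c_0>0$ at some point $x$.

At this point the function $F+4n(m-\sigma)-c(L+4n)$ attains its maximum value 0. Applying $-x_i^2\partial_i$ gives $r_i(x)+4nx_i^2=ca_i$. Dividing by $x_i$ and summing gives $F+4n\sigma=cL$. Subtracting this from $F+4n(m-\sigma)=c(L+4n)$ gives $m-2\sigma=c$. Thus (4) holds.

### The explicit condition and its necessity

The function $\Phi(t)=t_1+t_2+t_3+\sqrt{t_1t_2t_3/2}$ is strictly increasing in each variable on $(0,\infty)^3$. Since $ma=2z$, condition $(*)$ says that $\Phi(ma)>8$.

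We claim that
$$
\Phi(r(x))=8\quad\text{whenever }x_1,x_2,x_3\text{ are the sides of a nondegenerate triangle.} \tag{7}
$$
Indeed, put $q_i=s-x_i$, so that $x_i=q_j+q_k$. Then
$$
x_1x_2x_3=x_1q_2q_3+x_2q_3q_1+x_3q_1q_2+2q_1q_2q_3.
$$
Multiplying by $8/(x_1x_2x_3)$ gives $8=r_1+r_2+r_3+2K$. By (2) we also have $r_1r_2r_3=8K^2$, which proves (7).

In particular, $\Phi(c_0a)=8$. So $(*)$ is equivalent to $c_0<m$, and is therefore sufficient.

Conversely, suppose that (4) holds. Then $ma_i>ca_i>r_i(x)$ for all $i$. If the $x_i$ are the sides of a nondegenerate triangle, (7) gives $\Phi(ma)>8$. Otherwise we may assume $x_3\ge x_1+x_2$. Then $r_3(x)\ge8$ by (1), and again $\Phi(ma)>ma_3>8$.

Finally, if $b/a_i<2n+4$ for all $i$, then all $z_i>1$, so $(*)$ holds. ∎

## 4. Proof of Theorem C

Write $\mathbf 1=(1,1,1)$ and use the maximum norm. Let $(x,c)$ solve (4), and put $d=x-\mathbf 1$. Formula (1) can be written as $r_i=8-2\sigma(x_j+x_k-x_i)/(x_jx_k)$. Subtracting the last equation in (4) from the others therefore gives
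$$
c(a_i-1)=4n(x_i+1)\,d_i+\frac{2\sigma}{x_jx_k}\,(d_i+d_jd_k). \tag{8}
$$

Choose $i$ with $|d_i|=\|d\|$, and note that all entries of $d$ exceed $-1$.

- If $d_i\le0$, then $\|d\|<1$, so $d_i+d_jd_k\le0$.
- If $d_i>0$, then $d_j,d_k\in(-1,d_i]$, so $d_i+d_jd_k\ge0$.

Thus the two terms on the right of (8) do not have opposite signs. Since $c<m\le12n$, we obtain $\|d\|\le3\|a-\mathbf 1\|$.

For $a$ near $\mathbf 1$, the vector $d$ is therefore small, and (8) gives
$$
a-\mathbf 1=\frac{8n+6}{4n+2}\,d+O(\|d\|^2).
$$
The coefficient exceeds 2. So there is $\varepsilon\in(0,\frac12)$ such that, whenever $\|a-\mathbf 1\|<\varepsilon$, every solution of (4) satisfies $\|x-\mathbf 1\|\le\frac12\|a-\mathbf 1\|$. A solution exists by Theorem B, because each $a_i>\frac12$.

Now let $g_0=g_{a,b}$ with $\|a/b-\mathbf 1\|<\varepsilon$. Repeating this step gives metrics $h_0=g_0/b,h_1,h_2,\dots$ converging to $\hat g$, with $\operatorname{Ric}h_{\ell+1}$ a positive multiple of $h_\ell$. Then $g_\ell=\operatorname{Ric}h_{\ell+1}$, for $\ell\ge1$, is a Ricci iteration starting from a multiple of $g_0$, and it converges to $(4n+2)\hat g$. ∎
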